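\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\hperp}{\mathfrak{h}_{\Gamma}^{\perp}}

\renewcommand{\subsection}[1]%
{\refstepcounter{subsection}%
{\par\medskip\noindent\bf\thesubsection.~~}}

\begin{document}

\title[Affine slices for biparabolic subalgebras]%
{A short proof of the Tauvel--Yu slice theorem for biparabolic subalgebras of a semisimple Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tauvel and Yu constructed an affine slice for the coadjoint action of a biparabolic subalgebra whose two
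Kostant cascades form a linearly independent family. We give a short self-contained proof of their theorem
which does not use the classification of root systems. It also shows that the coefficients defining
the slice can be arbitrary non-zero scalars, and that no point has to be removed from the slice.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}\label{definition}
We work over an algebraically closed field $\Bbbk$ of characteristic zero, and topological terms refer to the
Zariski topology. Let $\mathfrak{a}$ be a finite-dimensional Lie algebra with algebraic adjoint group $A$.
The coadjoint actions of $\sigma\in A$ and $X\in\mathfrak{a}$ on $f\in\mathfrak{a}^{*}$ are given by
$$
(\sigma.f)(Y)=f(\sigma^{-1}(Y)) \ , \ (X.f)(Y)=f([Y,X]),
$$
and we put $\mathfrak{a}^{f}=\{X\in\mathfrak{a} \,;\, X.f=0\}$. An affine subspace $V\subset\mathfrak{a}^{*}$ is
called an {\bf affine slice} if it has an open subset $\mathcal{O}$ with the following three properties, in which
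$\mathrm{T}_{f}$ stands for the tangent space at $f$.
\begin{itemize}
\item[$(\mathrm{C}_{1})$] $A.\mathcal{O}$ is dense in $\mathfrak{a}^{*}$.
\item[$(\mathrm{C}_{2})$] $\mathrm{T}_{f}(A.f)\cap\mathrm{T}_{f}(\mathcal{O})=\{0\}$ whenever $f\in\mathcal{O}$.
\item[$(\mathrm{C}_{3})$] $A.f\cap\mathcal{O}=\{f\}$ whenever $f\in\mathcal{O}$.
\end{itemize}

The model is Kostant's slice for a semisimple Lie algebra \cite{Kos1}. Slices for various truncated biparabolic
subalgebras are due to Joseph \cite{Jos3}, and to Fauquant-Millet and Lamprou \cite{FL}. Tauvel and Yu
\cite[Theorem 3.2.4]{TY} obtained one for a class of non-truncated biparabolic subalgebras $\mathfrak{q}$ which contains
the Borel subalgebras. Our purpose is to give a simpler proof of this last result (Theorem \ref{result} below).

\subsection{}\label{history}
The slice of \cite{TY} passes through a linear form $f_{\mathbf{a}}$ built from two cascades, and the proof rests on two
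facts about the common kernel $\mathfrak{t}$ of the cascade roots. We keep this plan, and give a short argument for each fact.

The first fact is $\mathfrak{t}\cap[\mathfrak{q},\mathfrak{q}]=\{0\}$. It comes from \cite[Lemma 2.1.1 b)]{TY}, whose proof is the longest
in that paper: an inspection of Dynkin diagrams reduces it to type $A$, where it is settled by a computation
in coordinates and the study of a coloured graph. We simply replace the coordinates of a
vector by their absolute values (Lemma \ref{absolute}). The argument uses the involutions defined by longest elements of Weyl
groups, which are a standard tool for biparabolic subalgebras \cite{Jos2}. In type $A$ they are the symmetries met in
Steps 3 and 4 of the proof in \cite{TY}.

The second fact is $\mathfrak{q}^{f_{\mathbf{a}}}=\mathfrak{t}$ for suitable coefficients $\mathbf{a}$. It is quoted in \cite{TY} from
\cite[40.9.4]{TYbook}; a proof by expansion of exterior powers is in \cite[3.4--3.8 and 4.4]{TYindex}.
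We deduce it, for every element of $f_{\mathbf{a}}+\mathfrak{h}^{*}$, from the triangle inequality
(Proposition \ref{stabilizer}). The idea of using the absolute value of the height is taken from the determinant argument of
\cite[Lemma 6.1]{FL}, which refers to \cite[Remark 8.4]{Jos3}. Here the choice of one extremal root takes the place of the determinant.

Since the stabilizer is then known at every point of the slice, the three conditions follow in a few lines. In particular, we need neither
stable linear forms, nor a Levi decomposition, nor the connectedness of centralizers of tori. Only textbook facts
on root systems and algebraic groups are assumed, and the two classical properties of the cascade that we use are proved again in Lemma \ref{classical}.

\subsection{}\label{basics}
Let $\mathfrak{g}$ be a semisimple Lie algebra with adjoint group $G$ and Killing form $\kappa$. Choose a Cartan subalgebra
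$\mathfrak{h}$ and a basis $\Pi$ of the associated root system $R=R_{+}\cup R_{-}$. For $\alpha\in R$, let $X_{\alpha}$ be a non-zero
root vector of weight $\alpha$. The height $\hgt$ is the linear form on $\mathbb{Q}R$ which equals $1$ on $\Pi$.

Elements of $\mathfrak{h}^{*}$ are extended by zero on the root vectors. For $\lambda,\mu\in\mathfrak{h}^{*}$, define
$h_{\lambda}\in\mathfrak{h}$ by $\lambda=\kappa(h_{\lambda},\cdot)$, and put $(\lambda,\mu)=\mu(h_{\lambda})$. This form is rational and
positive definite on $\mathbb{Q}R$. For $\alpha\in R$, we write
$\langle\lambda,\alpha^{\vee}\rangle=2(\lambda,\alpha)/(\alpha,\alpha)$ and
$s_{\alpha}(\lambda)=\lambda-\langle\lambda,\alpha^{\vee}\rangle\alpha$.

\subsection{}\label{seaweed}
For $S\subset\Pi$, put $R^{S}=R\cap\mathbb{Z}S$ and $R^{S}_{\pm}=R^{S}\cap R_{\pm}$. The (standard) biparabolic subalgebra attached to
$S,T\subset\Pi$ is
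$$
\mathfrak{q}=\mathfrak{q}_{S,T}=\mathfrak{h}\oplus\bigoplus_{\alpha\in\Delta}\Bbbk X_{\alpha} \ , \
\hbox{ where } \Delta=R_{+}^{S}\cup R_{-}^{T}.
$$
Every biparabolic subalgebra of $\mathfrak{g}$ is conjugate to one of these \cite[2.3]{TYindex}. Let $Q$ be the connected subgroup of $G$ with Lie algebra
$\mathfrak{q}$. Its image in $\mathrm{GL}(\mathfrak{q})$ is the algebraic adjoint group of $\mathfrak{q}$.

\section{Two lemmas on Kostant's cascade}

\subsection{}\label{cascade}
Suppose that $S\subset\Pi$ is non-empty and connected. Let $\theta$ be the highest root of $R^{S}$, and
$S'=\{\alpha\in S \,;\, (\alpha,\theta)=0\}$. By \cite[VI, \S 1.8, Proposition 25]{Bourbaki}, we have
$\langle\alpha,\theta^{\vee}\rangle\in\{0,1\}$ for $\alpha\in R_{+}^{S}\setminus\{\theta\}$. Expanding in simple roots, we get, for $\alpha\in R_{+}^{S}$,
\begin{equation}\label{eqn:highest}
\langle\alpha,\theta^{\vee}\rangle=
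\begin{cases}
2 & \hbox{if } \alpha=\theta,\\
0 & \hbox{if } \alpha\in R_{+}^{S'},\\
1 & \hbox{otherwise.}
\end{cases}
\end{equation}

The {\it cascade} $B_{S}\subset R_{+}^{S}$ is defined recursively. For $S$ as above, $B_{S}=\{\theta\}\cup B_{S'}$. For an arbitrary $S\subset\Pi$,
it is the union of the cascades of the connected components of $S$, and $B_{\emptyset}=\emptyset$. In the notation of
\cite{TY}, $B_{S}=\{\varepsilon_{K} \,;\, K\in\mathcal{K}(S)\}$. By construction these roots are pairwise orthogonal, so their reflections commute.
Put
$$
E_{S}=\Vect(B_{S}) \ , \ w_{S}=\prod_{\varepsilon\in B_{S}}s_{\varepsilon}.
$$
Thus $w_{S}$ fixes every vector orthogonal to $B_{S}$, and its eigenspace for the eigenvalue $-1$ is $E_{S}$.

The next lemma is classical: see \cite{Jos1} or \cite[1.8]{TYindex} for a), and \cite[Proposition 1.10]{Kos2} for b).

\begin{lemma}\label{classical}
Let $S\subset\Pi$.
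\begin{itemize}
\item[a)] For $\alpha\in R_{+}^{S}$, the number of $\beta\in R_{+}^{S}$ such that $\alpha+\beta\in B_{S}$ is $0$ if $\alpha\in B_{S}$, and $1$ otherwise.
\item[b)] The map $-w_{S}$ permutes $S$.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on the cardinality of $S$. Both assertions can be checked on each connected component, so let $S$ be connected, with $\theta$ and $S'$ as above.

a) If $\alpha+\beta\in B_{S'}$, then $\alpha,\beta\in R_{+}^{S'}$. Hence for $\alpha\notin R_{+}^{S'}$, the only candidate is
$\beta=\theta-\alpha$. This is zero if $\alpha=\theta$. If $\alpha\neq\theta$, then $\alpha\notin B_{S}$, and $\theta-\alpha=-s_{\theta}(\alpha)$ is a root,
which is positive because $\theta$ is the highest root. For $\alpha\in R_{+}^{S'}$, we have $\langle\theta-\alpha,\theta^{\vee}\rangle=2$, so
$\theta-\alpha\notin R_{+}^{S}$ by \eqref{eqn:highest}, and the induction hypothesis applies.

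b) Let $\alpha\in R_{+}^{S}$. If $\alpha\in R_{+}^{S'}$, then $w_{S}(\alpha)=w_{S'}(\alpha)$ is negative by induction. Otherwise
$(w_{S}(\alpha),\theta)=-(\alpha,\theta)<0$, so the root $w_{S}(\alpha)\in R^{S}$ is negative by \eqref{eqn:highest}. Therefore $-w_{S}$ permutes
$R_{+}^{S}$, and hence also the set $S$ of its indecomposable elements.
\end{proof}

\subsection{}
We now compare two cascades. The following statement is equivalent to \cite[Lemma 2.1.1 b)]{TY}.

\begin{lemma}\label{absolute}
Let $S,T\subset\Pi$ satisfy $E_{S}\cap E_{T}=\{0\}$. If $\lambda=\sum_{\alpha\in S\cap T}c_{\alpha}\alpha$ is orthogonal to $B_{S}\cup B_{T}$, then $\lambda=0$.
\end{lemma}
\begin{proof}
The conditions on the $c_{\alpha}$ are homogeneous linear equations with rational coefficients, so we may assume that the $c_{\alpha}$ are rational. Put
$$
\mu=\sum_{\alpha\in S\cap T}|c_{\alpha}|\,\alpha .
$$
The map $-w_{S}$ permutes the basis $S$ of $\mathbb{Q}S$, so it commutes with the operation of replacing all coordinates by their absolute values. It sends $\lambda$
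to $-\lambda$, so it fixes $\mu$. This means that $\mu\in E_{S}$. In the same way $\mu\in E_{T}$. Hence $\mu=0$, and $\lambda=0$.
\end{proof}

\begin{remark}
Without the hypothesis, the proof turns each non-zero rational $\lambda$ as in the lemma into a non-zero element of $E_{S}\cap E_{T}$. In the example of
\cite[2.2]{TY}, $R$ has type $A_{5}$, $S=\Pi$, $T=\Pi\setminus\{\alpha_{3}\}$ and $\lambda=\alpha_{1}-\alpha_{2}+\alpha_{4}-\alpha_{5}$. We find
$\mu=\theta-\alpha_{3}=(\alpha_{1}+\alpha_{2})+(\alpha_{4}+\alpha_{5})$, which is a linear relation between the two cascades.
\end{remark}

\section{Stabilizers and slices for biparabolic subalgebras}

\subsection{}\label{setup}
Fix $S,T\subset\Pi$, and let $\mathfrak{q}$, $Q$, $\Delta$ be as in \ref{seaweed}. Put $\Gamma=B_{S}\cup(-B_{T})\subset\Delta$, and
$$
\mathfrak{t}=\bigcap_{\gamma\in\Gamma}\ker\gamma\subset\mathfrak{h} \ , \
\hperp=\{\lambda\in\mathfrak{h}^{*} \,;\, (\lambda,\gamma)=0 \hbox{ for all } \gamma\in\Gamma\}.
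$$
As the form is positive definite on $\mathbb{Q}R$, we have $\mathfrak{h}^{*}=\Vect(\Gamma)\oplus\hperp$. So restriction
$\hperp\to\mathfrak{t}^{*}$ is bijective. In other words, if $\mathfrak{t}^{\circ}$ is the annihilator of $\mathfrak{t}$ in $\mathfrak{q}^{*}$, then
\begin{equation}\label{eqn:sum}
\mathfrak{q}^{*}=\mathfrak{t}^{\circ}\oplus\hperp .
\end{equation}

For $\mathbf{a}=(a_{\gamma})\in(\Bbbk\setminus\{0\})^{\Gamma}$, define
$$
f_{\mathbf{a}}=\sum_{\gamma\in\Gamma}a_{\gamma}\,\kappa(X_{-\gamma},\cdot)|_{\mathfrak{q}} \ , \ V_{\mathbf{a}}=f_{\mathbf{a}}+\hperp .
$$
The hypothesis of \cite[Theorem 3.2.4]{TY} is that $\Gamma$ is linearly independent. (The condition written there as $\Gamma=\Gamma_{1}$ says that
$\Gamma\cap-\Gamma=\emptyset$, which is then automatic.) Under this hypothesis, $V_{\mathbf{a}}$ is the affine subspace considered there.

\begin{proposition}\label{stabilizer}
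If $\Gamma$ is linearly independent, then $\mathfrak{q}^{f}=\mathfrak{t}$ for all $\mathbf{a}\in(\Bbbk\setminus\{0\})^{\Gamma}$ and all $f\in f_{\mathbf{a}}+\mathfrak{h}^{*}$.
\end{proposition}
\begin{proof}
For $\alpha\in\Delta$, we have $f(X_{\alpha})\neq0$ exactly when $\alpha\in\Gamma$. Since $f([H,X_{\alpha}])=\alpha(H)f(X_{\alpha})$ for $H\in\mathfrak{h}$, this gives
$\mathfrak{q}^{f}\cap\mathfrak{h}=\mathfrak{t}$. Now let
$$
X=H+\sum_{\beta\in D}c_{\beta}X_{\beta}\in\mathfrak{q}^{f},
$$
where $H\in\mathfrak{h}$, $D\subset\Delta$ and every $c_{\beta}$ is non-zero. We must show that $D$ is empty. The relation $f([\mathfrak{h},X])=\{0\}$ reads
$\sum_{\gamma\in D\cap\Gamma}c_{\gamma}f(X_{\gamma})\gamma=0$, so $D\cap\Gamma=\emptyset$ by linear independence.

Linear independence also provides a linear form $\ell:\mathbb{Q}R\to\mathbb{Q}$ with $\ell(\gamma)=|\hgt\gamma|$ for all $\gamma\in\Gamma$. Put
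$\omega(\alpha)=|\hgt\alpha|-\ell(\alpha)$. For any roots $\alpha,\beta$ with $\alpha+\beta\in\Gamma\cup\{0\}$, we have
\begin{equation}\label{eqn:triangle}
\omega(\alpha)+\omega(\beta)=|\hgt\alpha|+|\hgt\beta|-|\hgt\alpha+\hgt\beta|\geqslant0,
\end{equation}
with equality if and only if $\alpha$ and $\beta$ have the same sign.

Suppose that $D\neq\emptyset$, and choose $\alpha\in D$ with $\omega(\alpha)$ maximal. Apply Lemma \ref{classical} a) to $S$ or to $T$, according to the sign of $\alpha$.
As $\alpha\notin\Gamma$, there is a root $\alpha'\in\Delta$ of the same sign with $\alpha+\alpha'\in\Gamma$. By the same lemma, $\alpha'\notin\Gamma$, and
$\alpha$ is the only element of $\Delta$ of this sign whose sum with $\alpha'$ lies in $\Gamma$.

Let $\beta\in D$ satisfy $f([X_{\beta},X_{\alpha'}])\neq0$. Then $\beta+\alpha'\in\Gamma\cup\{0\}$, so by \eqref{eqn:triangle},
$$
0\leqslant\omega(\beta)+\omega(\alpha')\leqslant\omega(\alpha)+\omega(\alpha')=0.
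$$
Thus $\beta$ has the same sign as $\alpha'$, whence $\beta+\alpha'\in\Gamma$ and $\beta=\alpha$. Since $f(X_{\alpha'})=0$, we are left with
$$
0=f([X,X_{\alpha'}])=c_{\alpha}f([X_{\alpha},X_{\alpha'}]).
$$
This is absurd, because $[X_{\alpha},X_{\alpha'}]$ is a non-zero multiple of $X_{\alpha+\alpha'}$ and $\alpha+\alpha'\in\Gamma$.
\end{proof}

\subsection{}\label{slice}
We come to the theorem of Tauvel and Yu. In \cite{TY} it is obtained for some $\mathbf{a}$ and some open subset $\mathcal{O}$ of $V_{\mathbf{a}}$.

\begin{theorem}\label{result}
Assume that $\Gamma$ is linearly independent. For every $\mathbf{a}\in(\Bbbk\setminus\{0\})^{\Gamma}$, the subspace $V_{\mathbf{a}}$ is an affine slice for the coadjoint
action of $\mathfrak{q}_{S,T}$, and conditions $(\mathrm{C}_{1})$, $(\mathrm{C}_{2})$, $(\mathrm{C}_{3})$ hold with $\mathcal{O}=V_{\mathbf{a}}$.
\end{theorem}
\begin{proof}
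Let $f\in V_{\mathbf{a}}$. The space $\mathrm{T}_{f}(Q.f)=\mathfrak{q}.f$ is the annihilator of $\mathfrak{q}^{f}$, so it equals $\mathfrak{t}^{\circ}$ by
Proposition \ref{stabilizer}. Hence \eqref{eqn:sum} says that
$$
\mathfrak{q}^{*}=\mathrm{T}_{f}(Q.f)\oplus\mathrm{T}_{f}(V_{\mathbf{a}}).
$$
This gives $(\mathrm{C}_{2})$. It also shows that the action map $Q\times V_{\mathbf{a}}\to\mathfrak{q}^{*}$ has a surjective differential at $(1,f)$. This map is therefore
dominant, which is $(\mathrm{C}_{1})$.

The derived algebra $[\mathfrak{q},\mathfrak{q}]$ is spanned by the $X_{\alpha}$, $\alpha\in\Delta$, and the $h_{\alpha}$, $\alpha\in\Delta\cap-\Delta=R^{S\cap T}$. So an element of
$\mathfrak{t}\cap[\mathfrak{q},\mathfrak{q}]$ has the form $h_{\lambda}$, with $\lambda\in\Vect(S\cap T)$ orthogonal to $\Gamma$. The independence of $\Gamma$ gives
$E_{S}\cap E_{T}=\{0\}$, so Lemma \ref{absolute} yields
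$$
\mathfrak{t}\cap[\mathfrak{q},\mathfrak{q}]=\{0\}.
$$

Now let $\sigma\in Q$ be such that $\sigma.f\in V_{\mathbf{a}}$. By Proposition \ref{stabilizer},
$\sigma(\mathfrak{t})=\sigma(\mathfrak{q}^{f})=\mathfrak{q}^{\sigma.f}=\mathfrak{t}$. The connected group $Q$ acts trivially on
$\mathfrak{q}/[\mathfrak{q},\mathfrak{q}]$, since its Lie algebra does. For $H\in\mathfrak{t}$, we thus have
$$
\sigma^{-1}(H)-H\in\mathfrak{t}\cap[\mathfrak{q},\mathfrak{q}]=\{0\},
$$
and so $(\sigma.f)(H)=f(H)$. It follows that $\sigma.f-f\in\mathfrak{t}^{\circ}\cap\hperp=\{0\}$, which proves $(\mathrm{C}_{3})$.
\end{proof}

For $S=\Pi$ and $T=\emptyset$, the set $\Gamma=B_{\Pi}$ consists of pairwise orthogonal roots. We recover \cite[Corollary 3.2.5]{TY} in the following form.

\begin{corollary}
For the Borel subalgebra $\mathfrak{q}_{\Pi,\emptyset}$, every $V_{\mathbf{a}}$ is an affine slice, and it meets each coadjoint orbit in at most one point.
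\end{corollary}

\begin{thebibliography}{99}

\bibitem{Bourbaki} N. Bourbaki, {\it Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Masson, 1981.

\bibitem{FL} F. Fauquant-Millet and P. Lamprou, Polynomiality for the Poisson centre of truncated maximal parabolic subalgebras,
{\it J. Lie Theory} {\bf 28} (2018), 1063--1094. Numbering as in arXiv:1701.02238.

\bibitem{Jos1} A. Joseph, A preparation theorem for the prime spectrum of a semisimple Lie algebra, {\it J. Algebra} {\bf 48} (1977), 241--289.

\bibitem{Jos2} A. Joseph, On semi-invariants and index for biparabolic (seaweed) algebras I, {\it J. Algebra} {\bf 305} (2006), 487--515.

\bibitem{Jos3} A. Joseph, Slices for biparabolic coadjoint actions in type $A$, {\it J. Algebra} {\bf 319} (2008), 5060--5100.

\bibitem{Kos1} B. Kostant, Lie group representations on polynomial rings, {\it Amer. J. Math.} {\bf 85} (1963), 327--404.

\bibitem{Kos2} B. Kostant, The cascade of orthogonal roots and the coadjoint structure of the nilradical of a Borel subgroup of a semisimple Lie group, arXiv:1101.5382.

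\bibitem{TYindex} P. Tauvel and R.W.T. Yu, Sur l'indice de certaines alg\`ebres de Lie, {\it Ann. Inst. Fourier} {\bf 54} (2004), 1793--1810. Numbering as in arXiv:math/0311104.

\bibitem{TYbook} P. Tauvel and R.W.T. Yu, {\it Lie algebras and algebraic groups}, Springer Monographs in Mathematics, Springer, 2005.

\bibitem{TY} P. Tauvel and R.W.T. Yu, Affine slice for the coadjoint action of a class of biparabolic subalgebras of a semisimple Lie algebra, arXiv:1105.1592.

\end{thebibliography}

\end{document}
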